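# Unordered Cup Products, Steenrod Powers and the Cohomology of Eilenberg–MacLane Spaces in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ljungström and Mörtberg proved in Homotopy Type Theory (HoTT) that the cup product is associative and graded commutative, and computed the mod 2 cohomology ring of $K(\mathbb Z/2,1)$. We strengthen both results. First, we construct the cup product of a family indexed by an arbitrary, unordered, finite type, with arbitrary coefficients, and prove its Fubini and distributive laws. This gives the Steenrod powers at every odd prime, with the Cartan and Adem relations. Second, we compute the cohomology ring of $K(A,n)$ for every finitely presented abelian group $A$, every $n\ge1$ and every commutative coefficient ring of prime characteristic. In particular, we classify all mod $p$ cohomology operations. The proofs are constructive and take place in Book HoTT.

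## 1 Introduction

The cup product is commutative only up to homotopy, and the homotopies carry information of their own: they give rise to the Steenrod operations. HoTT has a concise way of asking for all of these homotopies at once. The type of $k$-element types is the classifying space of the symmetric group, so a product whose factors are indexed by an arbitrary $k$-element type is automatically homotopy coherently symmetric.

Ljungström and Mörtberg [LM] established the graded commutative ring laws for synthetic cohomology. They also computed a number of cohomology rings, the last of which is $H^*(K(\mathbb Z/2,1),\mathbb Z/2)\cong\mathbb Z/2[x]$. Building on Brunerie [B], Ljungström and Wärn [LW] developed unordered products of *two* factors *mod 2* and proved the axioms for the Steenrod squares. Their main technical step is a Fubini theorem for unordered joins of two types. More recently, Kryazhev [K] proved that the Serre spectral sequence of van Doorn [vD] is multiplicative, and applied this to some classifying spaces and to loop spaces of spheres.

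Extending the method of [LW] to odd primes would call for joins or smash products indexed by arbitrary finite types. The evident definition of these involves more and more coherence data as the number of factors grows. We show that, for maps into Eilenberg–MacLane spaces, this data can be dispensed with. The contributions of the paper are the following.

- In Section 3.1 we prove a rigidity theorem (Theorem 3). In the relevant range of degrees, a map on a finite product which vanishes on all proper faces is determined by its cohomology class. No compatibility between the null-homotopies is required.
- In Section 3.2 we construct the unordered cup product for every finite indexing type and all coefficient groups, with its Fubini and distributive laws (Theorem 5).
- In Section 4.4 we construct the Steenrod powers for all odd primes (Theorem 11).
- In Section 5.2 we compute the rings $H^*(K(A,n),R)$ for finitely presented $A$ and commutative $\mathbb F_p$-algebras $R$ (Theorem 14 and Corollary 15).
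- In Section 5.3 we deduce the Adem relations, the uniqueness of the powers, and the classification of stable operations (Theorem 16).

For topological spaces, the last three items are classical results of Steenrod, Adem, Serre [Se] and Cartan [C]. What is new, to our knowledge, is that they are theorems of HoTT, together with the rigidity argument that makes this possible. We use no form of choice, excluded middle or Whitehead's principle for untruncated types. The prime and the number of factors are variables of the theory. The results can therefore be interpreted in any $\infty$-topos [Sh]. They have not been computer formalised.

## 2 Background and conventions

We follow [HoTT] and [LM]. Thus $H^n(Y,G):=\|Y\to K(G,n)\|_0$, and $|f|$ is the class of $f$. A *finite type* is a type merely equivalent to some $\mathsf{Fin}\,k$. Subsets of finite types are always decidable. We suppress transport along equalities of natural numbers.

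From [LM, §3] we use the additive equivalence $K(G,n)\simeq\Omega K(G,n+1)$ and the cup product $K(G_1,n)\times K(G_2,m)\to K(G_1\otimes G_2,n+m)$. This product is associative, distributive, graded commutative, annihilated by $0$, and compatible with looping in its first variable.

We also use the Gysin sequence [LM, §4.4]. For a circle bundle $E\to B$ over a pointed $1$-connected type and a commutative ring $R$, it is an exact sequence
$$\cdots\to H^{i-1}(E,R)\to H^{i-2}(B,R)\xrightarrow{\smile e}H^i(B,R)\to H^i(E,R)\to\cdots.$$
The class $e$ is natural in $R$, since the Thom class is determined by its restriction to one fibre.

Three further facts will be used throughout.

**(T)** If $A$ is pointed and $(n-1)$-connected and $B$ is pointed and $t$-truncated, then $A\to_\star B$ is $(t-n)$-truncated. It is contractible if $t<n$ [BDR].

**(L)** For $N\ge1$, the functor $\pi_N$ identifies the type of pointed maps between pointed $(N-1)$-connected $N$-types with the set of homomorphisms [BDR]. Hence, for finite $I$, each homomorphism $G^I\to G$ induces a pointed map $K(G,N)^I\to K(G,N)$. So we may form unordered integer linear combinations in $K(G,N)$. Moreover, every linear identity valid in $G$ gives an actual path between the induced maps. For $N=0$ all of this is trivial.

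**(W)** A map of truncated types is an equivalence if it is bijective on $\pi_0$ and on all homotopy groups at all basepoints [HoTT, Theorem 8.8.3]. We apply this to additive maps between types of the form $Y\to K(G,N)$, or finite products of them. Translations are equivalences, so the basepoint $0$ suffices. At that basepoint, $\pi_j(Y\to K(G,N))\cong H^{N-j}(Y,G)$.

## 3 Eilenberg–MacLane spaces

### 3.1 Multi-pointed maps

Let $X$ be a finite type, let $A_x$ be a pointed $(n_x-1)$-connected type for each $x:X$, and put $A_X:=\prod_xA_x$. For $S\subseteq X$, let $\pi_S:A_X\to A_X$ replace the coordinates outside $S$ by basepoints. Then $\pi_T\circ\pi_S=\pi_{T\cap S}$.

**Definition 1.** A map $f:A_X\to K(G,N)$ is *multi-pointed* if it is equipped with a path $f\circ\pi_S=0$ for each proper subset $S\subsetneq X$.

The paths for different $S$ need not be related in any way.

**Lemma 2.** *Let $m<\sum_xn_x$ and $u:H^m(A_X,G)$. If $\pi_S^*u=0$ for all $S\subsetneq X$, then $u=0$.*

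*Proof.* The statement is a proposition, so we may take $X=\mathsf{Fin}\,k$. We prove the following by induction on $k$. Let $B$ be a $t$-truncated loop space with $t<\sum n_x$, and let $f:A_X\to B$. If each $f\circ\pi_S$ with $S\subsetneq X$ is merely null, then $f$ is merely null.

For $k=0$, the type $B$ is contractible. Otherwise, write $A_X=A'\times A''$, where $A''$ is the last factor, with connectivity $n''-1$. There is a pointed equivalence
$$(A''\to B)\simeq B\times(A''\to_\star B),\qquad g\mapsto\big(g(\star),\ g(\star)^{-1}\cdot g(-)\big).$$
It splits $f$ into $f_0:A'\to B$ and $f_1:A'\to(A''\to_\star B)$. The map $f_0=f(-,\star)$ is merely null by hypothesis.

The target of $f_1$ is a loop space, and by (T) it is $(t-n'')$-truncated or contractible. For a proper subset $S'$ of the first $k-1$ indices, $f_1\circ\pi_{S'}$ is the second component of $f\circ\pi_S$, where $S$ is $S'$ together with the last index. It is therefore merely null. By induction, so is $f_1$. ∎

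**Theorem 3 (Rigidity).** *Let $N\le\sum_xn_x$.*

*(a) Given $u:H^N(A_X,G)$ with $\pi_S^*u=0$ for all $S\subsetneq X$, we can construct a multi-pointed map $f$ with $|f|=u$.*

*(b) Given multi-pointed maps $f,g:A_X\to K(G,N)$ with $|f|=|g|$, we can construct a path $f=g$.*

Neither conclusion is truncated. This matters because we will let $X$ vary.

*Proof.* Let $M:=(A_X\to K(G,N))$. Using (L), define an additive map $\Theta:M\to M$ by
$$\Theta(f)(a):=\sum_{T\subsetneq X}(-1)^{|X\setminus T|+1}f(\pi_Ta).$$
For $S\subsetneq X$ and any family $(v_U)_{U\subseteq X}$ in $G$, we have
$$\sum_{T\subsetneq X}(-1)^{|X\setminus T|+1}v_{T\cap S}=v_S.$$
Indeed, the alternating sum over *all* $T$ vanishes, as one sees by toggling an element of $X\setminus S$. The identity is a proposition, so choosing this element is harmless. By (L), it gives a path
$$\Theta(f)\circ\pi_S=f\circ\pi_S\qquad(S\subsetneq X).\tag{1}$$
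Thus a path $\Theta f=0$ makes $f$ multi-pointed. Conversely, if $f$ is multi-pointed, then every summand of $\Theta f$ is zero, and we get a path $\Theta f=0$.

On $\pi_j(M)=H^{N-j}(A_X,G)$, the map $\Theta$ acts by the same alternating sum. By (1), applied in degree $N-j$, each class $v-\Theta v$ is killed by every $\pi_S^*$ with $S\subsetneq X$. For $j\ge1$, Lemma 2 gives $\Theta v=v$. By (W), $\Theta$ restricts to an equivalence from the component of any class $u$ to the component of $\Theta u$.

For $u$ as in (a), we have $\Theta u=0$. Hence the type
$$\sum_{f:M}(|f|=u)\times(\Theta f=0)$$
is a fibre of an equivalence, and so is contractible. Its centre proves (a). In (b), both $f$ and $g$ give elements of this type for $u=|f|$, and so they are equal. ∎

The operator $\mathrm{id}-\Theta$ is the classical cross-effect projection of Eilenberg and Mac Lane [EM]. The theorem is similar in spirit to Cavallo's trick [LM, §3.3], which also supplies a missing coherence for free.

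### 3.2 The unordered cup product

**Definition 4.** Let $X$ be finite and $n:X\to\mathbb N$. Two orderings $\mathsf{Fin}\,k\simeq X$ are *equivalent* if the orders they induce on $\{x\mid n_x\text{ odd}\}$ differ by an even permutation. An *orientation* is an element of the resulting set quotient.

If all $n_x$ are even, there is exactly one orientation.

Let $\varphi:\prod_xG_x\to G$ be a multilinear map of abelian groups, and put $N:=\sum_xn_x$. Given an ordering, multiply the projections of $\prod_xK(G_x,n_x)$ in that order and apply $\varphi$. By associativity and graded commutativity, the resulting class
$$c_o:H^N\Big(\prod_xK(G_x,n_x),G\Big)$$
depends only on the orientation $o$ of the ordering.

**Theorem 5.** *For all $X$, $n$, $\varphi$ and $o$ as above, there is a multi-pointed map*
$$\mu_X:\prod_{x:X}K(G_x,n_x)\to K(G,N)$$
*with $|\mu_X|=c_o$. Any multi-pointed map with this class is equal to $\mu_X$. Furthermore, the following laws hold.*

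*(Fubini) For each $x$, let $Y_x$ be a finite type, oriented with respect to degrees $n_{xy}$ with sum $n_x$, and let $\varphi_x:\prod_yG_{xy}\to G_x$ be multilinear. Give $Z:=\sum_xY_x$ the composite multilinear map and the lexicographic orientation. Then*
$$\mu_Z(a)=\mu_X\big(x\mapsto\mu_{Y_x}(a_x)\big).$$

*(Distributivity) For finite types $J_x$ and points $a_{xj}:K(G_x,n_x)$,*
$$\mu_X\Big(x\mapsto\sum_{j:J_x}a_{xj}\Big)=\sum_{s:\prod_xJ_x}\mu_X\big(x\mapsto a_{x,s(x)}\big).$$

*Proof.* Since $0$ annihilates the cup product, $\pi_S^*c_o=0$ for $S\subsetneq X$. Existence and uniqueness thus follow from Theorem 3.

The lexicographic orientation is well defined, because exchanging adjacent blocks $Y_x$ and $Y_{x'}$ has sign $(-1)^{n_xn_{x'}}$. The two sides of the Fubini law have the same class: this is a proposition, so we may choose orderings and use associativity. By Theorem 3(b), it remains to make the right-hand side multi-pointed.

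Given $S\subsetneq Z$, let $T\subsetneq X$ consist of those $x$ for which $S$ contains all of $Y_x$. Put $b_x:=\mu_{Y_x}((\pi_Sa)_x)$. For $x\notin T$ we have $b_x=0$, since $\mu_{Y_x}$ is multi-pointed. So $b=\pi_Tb$, and therefore $\mu_X(b)=0$.

For distributivity, take $A_x:=K(G_x,n_x)^{J_x}$, which is $(n_x-1)$-connected. Both sides are multi-pointed because $\mu_X$ is. They have the same class by ordinary distributivity. Apply Theorem 3(b) again. ∎

If $2G=0$, then $c_o$ is independent of $o$ and orientations may be dropped. Taking two-element types then gives a proof of the Fubini law for the mod 2 product which does not use joins.

## 4 Cohomology

From now on $p$ is a prime, $F:=\mathbb F_p$, $K_n:=K(F,n)$ and $H^*(Y):=H^*(Y,F)$. A graded $F$-vector space is *degreewise finite* if it is a finite type in each degree. Linear algebra in such spaces is decidable. Each argument below needs bases in only finitely many degrees at a time.

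Call a type $Y$ *tame* if $H^*(Y)$ is degreewise finite and $R\otimes_FH^*(Y)\to H^*(Y,R)$ is an isomorphism for every commutative $F$-algebra $R$.

### 4.1 The Leray–Hirsch and Künneth theorems

The following extends the polynomial description of maps $\mathbb RP^\infty\to K(\mathbb Z/2,n)$ in [LW].

**Lemma 6.** *Let $R$ be a commutative ring, $E$ a family of types over $Y$, and $m\ge0$. Let $w_\alpha:H^{d_\alpha}(\sum_bE(b),R)$ be finitely many classes with $d_\alpha\le m$. Suppose that for all $b$ and all $i\le m$, those of degree $i$ restrict to a basis of $H^i(E(b),R)$. Then multiplication by the $w_\alpha$ gives an isomorphism*
$$\bigoplus_\alpha H^{m-d_\alpha}(Y,R)\cong H^m\Big(\sum_bE(b),R\Big).$$

*Proof.* Choose representatives of the $w_\alpha$. For $b:Y$, consider the additive map
$$\prod_\alpha K(R,m-d_\alpha)\to(E(b)\to K(R,m)),\qquad v\mapsto\sum_\alpha v_\alpha\smile w_\alpha(b,-).$$
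The cup product is compatible with looping. So on $\pi_j$ this map sends the standard basis to the given basis of $H^{m-j}(E(b),R)$. It is an equivalence by (W). Take the product over $b$ and truncate. ∎

For a constant family, we get the Künneth isomorphism $H^*(Y)\otimes H^*(E)\cong H^*(Y\times E)$ whenever $H^*(E)$ is degreewise finite. The equivalence in the proof is pointed, so we also get $\widetilde H^*(Y)\otimes H^*(E)\cong\widetilde H^*(Y\wedge E_+)$ for pointed $Y$. If $E$ is tame, the same holds with coefficients in any commutative $F$-algebra.

### 4.2 Operations and Bocksteins

An *operation* is a cohomology class $\theta$ of some $K(A,n)$, acting on $H^n(-,A)$ by composition. It is additive exactly when it is primitive for the addition on $K(A,n)$.

Let $\sigma$ generate $H^1(\mathbb S^1,\mathbb Z)$. If $\theta(0)=0$, then $\theta$ has a loop operation $\Omega\theta$. It is additive, because loop maps preserve path composition. It is characterised by
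$$\theta(\sigma\times a)=\sigma\times(\Omega\theta)(a),$$
since $\sigma\times-$ is the suspension map and is injective. A family of operations $\theta_n$ of degree $d$ with $\theta_n(0)=0$ is *stable* if $\Omega\theta_{n+1}=(-1)^d\theta_n$.

For $q\ge1$, the exact sequence $\mathbb Z\xrightarrow{q}\mathbb Z\to\mathbb Z/q$ gives fibre sequences of Eilenberg–MacLane spaces, with connecting maps
$$\delta_q:K(\mathbb Z/q,n)\to_\star K(\mathbb Z,n+1).$$
These commute with looping up to a sign depending on $n$, and we normalise them to be stable. Let $\beta_\nu$ be the mod $p$ reduction of $\delta_{p^\nu}$, and put $\beta:=\beta_1$. By exactness, $\delta_q$ kills reductions of integral classes, so $\beta\beta=0$. By naturality, $\beta_\nu\circ j=\beta$, where $j:\mathbb Z/p\to\mathbb Z/p^\nu$ sends $1$ to $p^{\nu-1}$.

For $A=\mathbb Z$ or $\mathbb Z/p^\nu$, write $\iota:H^n(K(A,n))$ for the reduction of the identity class. We write $c$ for $\iota$ on $K(\mathbb Z,2)$. On $K(\mathbb Z/p^\nu,1)$ we write $x$ for $\iota$, and we put $y:=\delta_{p^\nu}^*c$.

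**Lemma 7.** *We have $H^*(K(\mathbb Z,2))=F[c]$. The ring $H^*(K(\mathbb Z/p^\nu,1))$ is a free module over the polynomial ring $F[y]$, with basis $1,x$. If $p\nmid q$, then $H^*(K(\mathbb Z/q,1))=F$. All these types are tame.*

*Proof.* Apply the Gysin sequence to $\mathbb S^1\to1\to K(\mathbb Z,2)$. Over $F$ it shows that $e$ is a unit multiple of $c$. Over any commutative $F$-algebra $R$, it then gives $H^*(K(\mathbb Z,2),R)=R[c]$.

The map $\delta_q:K(\mathbb Z/q,1)\to K(\mathbb Z,2)$ has fibre $\mathbb S^1$, and the inclusion of the fibre is surjective on $\pi_1$. If $q=p^\nu$, then $1,x$ restrict to a basis of $H^*(\mathbb S^1,R)$, and Lemma 6 applies.

If $p\nmid q$, then $H^1(K(\mathbb Z/q,1))=\mathrm{Hom}(\mathbb Z/q,F)=0$. So the class $e$ of this bundle is a unit multiple of $c$, and the Gysin sequence gives $H^*(K(\mathbb Z/q,1),R)=R$. ∎

### 4.3 The cohomology of a delooping

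We now prove a counting version of the bar spectral sequence of Rothenberg and Steenrod [RS].

Let $C$ be a connected, degreewise finite coalgebra. For a degreewise finite, non-negatively graded right comodule $M$, let $\mathrm{Ext}^{s,t}(M)$ be the cohomology of the cobar complex $M\otimes\bar C^{\otimes s}$. We recall the standard properties.

- $\mathrm{Ext}^0(M)$ is the space $\Pr M$ of primitives.
- Short exact sequences of comodules give long exact sequences.
- A cofree comodule $V\otimes C$ has primitives $V\otimes1$ and no higher Ext.
- $\mathrm{Ext}(F)$ is $\mathrm{Ext}(F,F)$ over the graded dual algebra of $C$.

**Proposition 8.** *Let $B$ be pointed and connected, and let $\Omega B$ be connected and tame. Give $C:=H^*(\Omega B)$ the coproduct induced by path composition. Then $B$ is tame, and*
$$\dim H^m(B)\le\sum_{s+t=m}\dim\mathrm{Ext}^{s,t}(F).$$

*Proof.* For a family $Y$ of pointed types over $B$, put
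$$H_B^m(Y):=\Big\|\prod_b\big(Y(b)\to_\star K_m\big)\Big\|_0,\qquad M^m(Y):=\widetilde H^m(Y(\star)).$$
Let $\rho:H_B(Y)\to M(Y)$ be evaluation at $\star$.

Define $TY(b):=Y(\star)\wedge(\star=b)_+$. Transport gives a map of families $TY\to Y$. By Künneth, $M(TY)\cong M(Y)\otimes C$. By functoriality of transport, the induced map $M(Y)\to M(Y)\otimes C$ is a comodule structure, natural in $Y$. The map $\rho$ lands in the primitives, since sections commute with transport.

Transport in $TY$ is composition of paths, so $M(TY)$ is cofree. Path induction gives $H_B(TY)\cong M(Y)$. Under this isomorphism, the map $H_B(Y)\to H_B(TY)$ is $\rho$. Also, $\rho$ maps $H_B(TY)$ isomorphically onto $\Pr M(TY)$.

Let $Y_0$ be the constant family $\mathbb S^0$, and let $Y_{s+1}$ be the fibrewise cofibre of $TY_s\to Y_s$. Write $M_s:=M(Y_s)$. Then $M_0=F$ and $H_B(Y_0)=H^*(B)$. Mapping out of the cofibre sequences gives long exact sequences for $M$ and for $H_B$, compatible with $\rho$. The connecting map $\partial$ comes from a map of families $Y_{s+1}\to\Sigma TY_s$, so on $M$ it is colinear.

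The coaction is injective. Hence we obtain a short exact sequence of comodules
$$0\to M_s^{*}\to(M_s\otimes C)^{*}\xrightarrow{\partial}M_{s+1}^{*+1}\to0,\tag{2}$$
as well as an exact sequence
$$M_s^{m-1}\xrightarrow{\partial}H_B^m(Y_{s+1})\to H_B^m(Y_s)\xrightarrow{\rho}M_s^m\xrightarrow{\partial}H_B^{m+1}(Y_{s+1}).\tag{3}$$

*Tameness.* By (2) and the connectedness of $C$, the space $M_s$ is degreewise finite and vanishes in degrees below $2s$. For $m<2s$, the type $Y_s(\star)\to_\star K_m$ is thus contractible by Whitehead's theorem for truncated types. As $B$ is connected, $H_B^m(Y_s)=0$ for $m<2s$. Induction on $m-2s$, using (3), shows that every $H_B^m(Y_s)$ is finite.

Now let $R$ be a commutative $F$-algebra. The functor $R\otimes_F-$ preserves exact sequences of finite vector spaces. By Künneth, the five lemma and induction on $s$, it takes $M_s$ to its version with coefficients in $R$. The same induction on $m-2s$, with the five lemma, gives the corresponding statement for $H_B^m(Y_s)$. So $B$ is tame.

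*The bound.* Let $N_s^m$ be the kernel of $\rho$ on $H_B^m(Y_s)$. By (3), it is the cokernel of $\partial:H_B^{m-1}(TY_s)\to H_B^m(Y_{s+1})$. So $\rho$ induces a map
$$N_s^m\to(\Pr M_{s+1})^m\big/\partial\Pr M(TY_s)\ \cong\ \mathrm{Ext}^{1,m-1}(M_s)\ \cong\ \mathrm{Ext}^{s+1,m-s-1}(F),$$
where both isomorphisms come from (2).

Suppose that $v:H_B^m(Y_{s+1})$ represents an element of the kernel of this map. Then $\rho v=\partial\rho w$ for some $w:H_B^{m-1}(TY_s)$, so $v-\partial w$ lies in $N_{s+1}^m$. Thus the kernel is a quotient of $N_{s+1}^m$, and
$$\dim N_s^m\le\dim\mathrm{Ext}^{s+1,m-s-1}(F)+\dim N_{s+1}^m.$$
Finally, $\dim H^m(B)\le\dim\mathrm{Ext}^{0,m}(F)+\dim N_0^m$, and $N_s^m=0$ for large $s$. Summing over $s$ gives the result. ∎

**Corollary 9.** *For $n\ge1$, the types $K(\mathbb Z,n)$, $K(\mathbb Z/p^\nu,n)$ and $K(\mathbb Z/q,n)$ with $p\nmid q$ are tame. The last has mod $p$ cohomology $F$.*

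*Proof.* Induct on $n$, starting from $\mathbb S^1$ and Lemma 7. ∎

**Lemma 10.** *We have $\beta(ab)=\beta(a)\,b+(-1)^{|a|}a\,\beta(b)$.*

*Proof.* Multiplying by classes $\sigma$ and using stability, we may assume that $k=|a|$ and $l=|b|$ are positive. Let $D$ be the difference of the two sides in the universal case $K_k\times K_l$. It vanishes on both axes. So, by Künneth, $D=u\times\iota+\iota\times v$ with $u:H^{k+1}(K_k)$ and $v:H^{l+1}(K_l)$.

Pull back in the first variable along $\sigma^{\times k}:(\mathbb S^1)^k\to K_k$. This kills $u$ for degree reasons, and it kills $D$ by stability. Hence $v=0$. Symmetrically, $u=0$. ∎

### 4.4 The Steenrod powers

For $p=2$, [LW, Theorem 1] provides stable operations $\mathrm{Sq}^i$ satisfying the Cartan formula and the Adem relations. They satisfy $\mathrm{Sq}^0=\mathrm{id}$, $\mathrm{Sq}^ia=a^2$ for $|a|=i$, and $\mathrm{Sq}^ia=0$ for $|a|<i$. We obtain the odd primary analogue by carrying out Steenrod's cyclic power construction [SE] with Theorem 5.

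**Theorem 11.** *Let $p$ be odd. There are stable operations $P^i:H^n(-)\to H^{n+2i(p-1)}(-)$ such that*

1. *$P^0=\mathrm{id}$;*
2. *$P^ia=a^p$ if $|a|=2i$, and $P^ia=0$ if $|a|<2i$;*
3. *$P^k(ab)=\sum_{i+j=k}P^i(a)P^j(b)$.*

*Proof.* We begin with even degrees, where orientations are unique. For $z:K_1$, the type $X_z:=(0=z)$ has $p$ elements. For $a:K_{2k}$, define
$$a^z:=\mu_{X_z}(\_\mapsto a):K_{2kp},$$
using the multiplication of $F$. This gives a natural map $\Gamma:H^{2k}(Y)\to H^{2kp}(Y\times K_1)$ with $\Gamma(0)=0$. It has four properties.

(i) At $z=0$, the class $\Gamma(a)$ restricts to $a^p$. This is seen by ordering $X_0$.

(ii) $\Gamma(ab)=\Gamma(a)\Gamma(b)$. Indeed, $\mu_{\mathsf{Fin}\,2}$ represents the cup product. Now apply the Fubini law to both sides of $X_z\times\mathsf{Fin}\,2\simeq\mathsf{Fin}\,2\times X_z$.

(iii) $\Gamma(a)$ is invariant under $z\mapsto\lambda z$ for $\lambda:F^\times$. This map is a pointed equivalence, so it induces $X_z\simeq X_{\lambda z}$.

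(iv) If $g:K_1\to_\star K_{2k}$ is pointed, then $g(z)^z=0$ for all $z$. Indeed, every element of $X_z$ gives a path $g(z)=0$. So the constant family at $g(z)$ equals the zero family, on which $\mu_{X_z}$ vanishes.

By Lemmas 6 and 7, $H^*(Y\times K_1)=H^*(Y)[y]\oplus H^*(Y)[y]\,x$. Since $x^2=0$, projection to the first summand is a ring map. Write $\bar\Gamma(a)$ for the image of $\Gamma(a)$ under this projection.

Multiplication by $\lambda$ sends $x$ to $\lambda x$ and $y=\beta x$ to $\lambda y$. By (iii), $\bar\Gamma(a)$ is therefore a polynomial in $y^{p-1}$. Its coefficients of degree below $2k$ vanish, because $K_{2k}$ is $(2k-1)$-connected and $\Gamma(0)=0$. So we may define $P^i$ in degree $2k$ by
$$\bar\Gamma(a)=\sum_{i=0}^k(-1)^{k-i}P^i(a)\,y^{(p-1)(k-i)},$$
and by $P^i=0$ for $i>k$. Properties 2 and 3 in even degrees follow from (i) and (ii).

We turn to property 1. Since $H^{2k}(K_{2k})=F\iota$, the operation $P^0$ is multiplication by a scalar $\alpha_k$ for $k\ge1$. In degree $0$ it is $a\mapsto a^p=a$. The ring $H^*(K(\mathbb Z,2))$ is concentrated in even degrees, so
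$$\Gamma(c)=c^p-\alpha_1c\,y^{p-1}.$$
Pull back along $z\mapsto(\delta_p(z),z)$. By (iv) we get $0=(1-\alpha_1)y^p$, so $\alpha_1=1$. Property 3 now gives $P^0(c^k)=c^k\neq0$, and hence $\alpha_k=1$ for all $k$.

The class $\sigma\times\sigma$ is fixed by $P^0$ and, by property 2, killed by all other $P^i$. So property 3 gives $\Omega^2P^i=P^i$ in even degrees. Define $P^i$ in degree $2k+1$ as the loop of $P^i$ in degree $2k+2$. The resulting family is stable.

Properties 1–3 in odd degrees follow by multiplying each class of odd degree by a class $\sigma$ on a new circle factor. For property 2, one uses $(\sigma\times a)^p=0$. ∎

## 5 Computations of cohomology rings

### 5.1 Admissible words

For odd $p$, a word
$$I=\beta^{\varepsilon_0}P^{s_1}\beta^{\varepsilon_1}\cdots P^{s_k}\beta^{\varepsilon_k},\qquad\varepsilon_j\in\{0,1\},\quad s_j\ge1,$$
is *admissible* if $r_j:=s_j-ps_{j+1}-\varepsilon_j\ge0$ for all $j\ge1$. Exponents beyond the end of the word are taken to be $0$. We write $|I|$ for the degree of $I$. Its *excess* is
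$$e(I):=2\varepsilon_0+2ps_1-|I|=\sum_{j\geq0}\varepsilon_j+2\sum_{j\geq1}r_j.$$
For $p=2$, a word $\mathrm{Sq}^{s_1}\cdots\mathrm{Sq}^{s_k}$ with $s_j\ge1$ is admissible if $r_j:=s_j-2s_{j+1}\ge0$. Its excess is $e(I):=2s_1-|I|=\sum r_j$. In this case, "ends in $\beta$" means "ends in $\mathrm{Sq}^1$".

The *test classes* of degree $n$ are
$$u_{a,b}:=x_1\cdots x_a\,y_{a+1}\cdots y_{a+b}:H^n(K_1^{a+b}),\qquad a+2b=n.$$
For $p=2$ we use only $u_{n,0}$. The next lemma is a form of Milnor's triangularity argument [M].

**Lemma 12.** *If a linear combination of admissible words of excess at most $n$ vanishes on all test classes of degree $n$, then its coefficients are zero.*

*Proof.* Let $p$ be odd. We have $\beta x=y$, $\beta y=0$, and $P^sx=0$ for $s>0$. Also, $P^s(y^{p^j})$ is $y^{p^j}$ for $s=0$, is $y^{p^{j+1}}$ for $s=p^j$, and is zero otherwise.

By the two product formulas, the value of a word on a test class is a signed sum over *schedules*. In a schedule, the letters act from right to left and move some of the factors. A letter $\beta$ moves one factor from $x$ to $y$. A letter $P^s$ moves a set of factors $y^{p^j}$ to their $p$-th powers, where the exponents $p^j$ add up to $s$.

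Pad words on the right with $P^0$ and $\beta^0$, and order them lexicographically, reading exponents from the right. Suppose that $I$ is the largest word with a nonzero coefficient. Let $u:=u_{a,b}$ with $b=\sum r_j$, so that $a\ge\sum\varepsilon_j$. Form a monomial $\mathfrak m$ from $u$ as follows. For each $j$, replace $\varepsilon_j$ of the factors $x$ and $r_j$ of the factors $y$ by the corresponding $y^{p^j}$, using distinct factors throughout.

Consider a schedule which produces $\mathfrak m$, and a factor which is to become $y^{p^j}$. If it starts as $y$, it must first move at position $s_j$ or further right. If it starts as $x$, it must first move at position $\varepsilon_j$ or further right. If it waits for this last opportunity, it must then be moved by every remaining letter $P$. Call the schedule in which all factors wait as long as possible the *late* schedule. It is a schedule for $I$, since $s_j=r_j+\varepsilon_j+ps_{j+1}$.

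Now let a schedule for a word $J$ produce $\mathfrak m$, and read it from the right. As long as it agrees with the late schedule, all the late moves at the next position are forced. So the exponent of $J$ there is at least that of $I$, with equality only if the two schedules agree there too.

Thus $J\ge I$, and for $J=I$ the schedule is the late one. So $\mathfrak m$ occurs in $I(u)$ with coefficient $\pm1$, and does not occur in $J(u)$ for $J<I$. This contradicts the hypothesis. Equality in $F$ is decidable, so all coefficients vanish.

For $p=2$, use the same argument without $\beta$, replacing $r_j$ of the factors $x$ of $u_{n,0}$ by $x^{2^j}$. ∎

### 5.2 The cohomology ring of $K(A,n)$

Put $h(d):=p$ if $d$ is even, and $h(d):=2$ if $d$ is odd. The following is standard [MM].

**Lemma 13.** *Let $H$ be a connected, degreewise finite Hopf algebra over $F$. Let $z_\alpha$ be linearly independent primitives of degrees $d_\alpha>0$, finitely many in each degree. Let*
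$$D:=\bigotimes_\alpha F[z_\alpha]/\big(z_\alpha^{h(d_\alpha)}\big),$$
*with the $z_\alpha$ primitive. Then evaluation of ordered monomials is an injective coalgebra map $D\to H$. The primitives of $D$ are spanned by the $z_\alpha$, and*
$$\sum_{s,t}\dim\mathrm{Ext}_D^{s,t}(F)\,\xi^{s+t}=\prod_\alpha\frac{1+\xi^{d_\alpha+1}}{1-\xi^{h(d_\alpha)d_\alpha+2}}.\tag{4}$$

*Proof.* The map preserves coproducts by the binomial formula. Since $h(d)\le p$, the dual algebra of $D$ is $\bigotimes_\alpha F[v_\alpha]/(v_\alpha^{h(d_\alpha)})$. Its indecomposables are the $v_\alpha$, which identifies the primitives of $D$. A nonzero element of the kernel of least degree would be primitive, so the map is injective.

The algebra $F[v]/(v^h)$ with $|v|=d$ has a periodic minimal resolution, with generators in bidegrees $(2j,jhd)$ and $(2j+1,jhd+d)$. Tensoring these resolutions gives (4). ∎

Let $A$ be $\mathbb Z$ or $\mathbb Z/p^\nu$, and let $n\ge1$. Let $J_n$ be the set of admissible words of excess at most $n$. If $A=\mathbb Z$, omit those which end in $\beta$.

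For $I\in J_n$, let $z_I:=I(\iota)$, a class of degree $n+|I|$ on $K(A,n)$. When $A=\mathbb Z/p^\nu$ with $\nu\ge2$, we replace a final $\beta$ by $\beta_\nu$, applied to the identity class. Call $I\in J_n$ a *generator* if $e(I)<n$, or if $p$ is odd and $I$ begins with $\beta$.

**Theorem 14.** *Let $A$ be $\mathbb Z$ or $\mathbb Z/p^\nu$, and let $n\ge1$.*

*(a) The monomials $\prod_{I\in J_n}z_I^{a_I}$ with $a_I<h(n+|I|)$ form a basis of $H^*(K(A,n))$. The $z_I$ form a basis of its primitives.*

*(b) The ring $H^*(K(A,n))$ is the free graded commutative algebra on the classes $z_I$ with $I$ a generator. For $p=2$ this means the polynomial algebra, and we exclude the case $n=1$, $A\neq\mathbb Z/2$.*

*Proof.* By Corollary 9 and Künneth, $H^*(K(A,n))$ is a connected, degreewise finite Hopf algebra. Each $z_I$ is primitive, being a composite of additive operations. Let $D_n$ be the coalgebra of Lemma 13 on the symbols $z_I$, $I\in J_n$.

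*Step 1: (a) implies (b).* Assume that we are not in the excluded case. Let $I\in J_n$ and $d=n+|I|$. Put $\Phi I:=P^{d/2}I$ if $p$ is odd and $d$ is even, and $\Phi I:=\mathrm{Sq}^dI$ if $p=2$. Then $z_{\Phi I}=z_I^p$.

For odd $p$, we have $e(P^kI)=2k-|I|$. Moreover, $P^kI$ is admissible exactly when $I$ is admissible and $e(I)\le2k-|I|$. For $p=2$, the same holds for $\mathrm{Sq}^kI$ with $k$ in place of $2k$. Hence $\Phi$ is a bijection from its domain onto the non-generators in $J_n$.

Since $\Phi$ raises degrees, every word in $J_n$ is uniquely an iterate of $\Phi$ applied to a generator. Writing exponents in base $p$, we see that the monomials in (a) are, up to sign, exactly the basis monomials of the free algebra in (b). This proves Step 1. It also shows, independently of (a), that $D_n$ has the Poincaré series of that free algebra.

*Step 2: if the $z_I$ are linearly independent for all $n$, then (a) holds.* By Lemma 13, each map $D_n\to H^*(K(A,n))$ is injective. We show by induction on $n$ that it is bijective.

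For $n=1$ and $A=\mathbb Z$, the only word is the empty one, and $K(A,1)=\mathbb S^1$. For $n=1$ and $A=\mathbb Z/p^\nu$, the $z_I$ have degrees $1,2,2p,2p^2,\dots$. So $D_1$ has dimension one in each degree, and by Lemma 7 so does the target.

Assume the claim for $n$. By Proposition 8, the Poincaré series of $H^*(K(A,n+1))$ is bounded coefficientwise by the product (4), taken over $I\in J_n$ with $d=n+|I|$. We compare this with the generators in $J_{n+1}$, which are of two kinds.

- The words $I\in J_n$, whose classes now have degree $d+1$.
- For odd $p$, the words $\beta P^{d/2}I$ with $I\in J_n$ and $d$ even, whose classes have degree $pd+2$. By the formulas in Step 1, these are all the words in $J_{n+1}$ of excess $n+1$ which begin with $\beta$.

If $h(d)=2$, the factor of (4) indexed by $I$ equals $1/(1-\xi^{d+1})$. This is the series of a polynomial algebra on one class of degree $d+1$.

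Otherwise $p$ is odd and $d$ is even, and the factor is $(1+\xi^{d+1})/(1-\xi^{pd+2})$. This is the series of an exterior algebra on a class of degree $d+1$, tensored with a polynomial algebra on a class of degree $pd+2$.

So the upper bound is the Poincaré series of the free algebra on the generators in $J_{n+1}$. By Step 1, this is the series of $D_{n+1}$. The injection is therefore bijective.

*Step 3: linear independence.* For $A=\mathbb Z/p$ this is Lemma 12, so the theorem holds in that case.

For $p=2$, it follows that $H^{n+1}(K_n)$ is spanned by $\mathrm{Sq}^1\iota$. The class $\beta\iota$ is nonzero, because it loops down to $\beta x=y$. So $\beta=\mathrm{Sq}^1$.

Let $A=\mathbb Z$. The case $n=1$ is trivial. For $n\ge2$, the map $\delta_p:K_{n-1}\to K(\mathbb Z,n)$ pulls $z_I$ back to $I\beta(\iota)$. The words $I\beta$ are distinct and admissible. They have excess at most $n-1$, since $e(\beta)=1$ and $e(I\beta)=e(I)-1$ for nonempty $I$. Now apply Lemma 12.

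Finally, let $A=\mathbb Z/p^\nu$ with $\nu\ge2$, and consider a linear relation among the $z_I$. Pulling back to $K(\mathbb Z,n)$ kills the terms ending in $\beta_\nu$. By the previous case, the coefficients of all the other terms vanish. Pulling back what remains along $j:K_n\to K(A,n)$ turns $\beta_\nu$ into $\beta$, and Lemma 12 applies again. ∎

The computation of $H^*(\mathbb RP^\infty,\mathbb Z/2)$ in [LM] is the case $A=\mathbb Z/2$, $n=1$. In the case excluded from (b), the ring is that of $\mathbb S^1$, or is given by Lemma 7 with $x^2=\beta x=0$, since $x$ lifts to $\mathbb Z/4$.

**Corollary 15.** *Let $A$ be a finitely presented abelian group, $n\ge1$, and $R$ a commutative $\mathbb F_p$-algebra. Write $A$ as a finite direct sum of groups $A_i$, each equal to $\mathbb Z$ or to some $\mathbb Z/p^\nu$, and of cyclic groups of order prime to $p$. Then, as graded rings,*
$$H^*(K(A,n),R)\cong R\otimes_F\bigotimes_iH^*(K(A_i,n)).$$

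*Proof.* Such a decomposition merely exists, by the Smith normal form. It expresses $K(A,n)$ as a product of Eilenberg–MacLane spaces. Apply Corollary 9 and Künneth. ∎

### 5.3 The Steenrod algebra

**Theorem 16.** *Let $p$ be any prime.*

*(a) For $n\ge1$, the admissible words of excess at most $n$ form a basis of the additive mod $p$ operations on $H^n(-)$. Such an operation is zero if it vanishes on the test classes.*

*(b) The admissible words form a basis of the stable mod $p$ operations.*

*Now let $p$ be odd.*

*(c) The $P^i$ are the only additive operations with properties 1–3 of Theorem 11.*

*(d) The Adem relations hold. For $a<pb$,*
$$P^aP^b=\sum_j(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}P^{a+b-j}P^j,$$
*and for $a\le pb$,*
$$\begin{aligned}P^a\beta P^b={}&\sum_j(-1)^{a+j}\binom{(p-1)(b-j)}{a-pj}\beta P^{a+b-j}P^j\\&-\sum_j(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj-1}P^{a+b-j}\beta P^j.\end{aligned}$$

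*Proof.* Part (a) is Theorem 14(a) together with Lemma 12.

For (b), the components of a stable operation of degree $d$ are additive. Every admissible word of degree $d$ has excess at most $d$. So for $n>d$, part (a) writes the $n$-th component uniquely in terms of these words. By stability, the coefficients do not depend on $n$. The lower components are determined by looping.

For (c), properties 1–3 determine the operations in degree $0$ and on all test classes. Now apply (a).

For (d), by (a) and stability it suffices to check the relations in the rings $H^*(K_1^k)$. We follow Bullett and Macdonald [BM]. Let $w$ be an indeterminate, and put
$$P(t):=\sum_it^iP^i,\qquad\lambda:=(1-w)^{p-1},\qquad\tau:=w\lambda.$$
The composite $P(t)P(t')$ is a ring map. It fixes each $x_i$ and sends $y_i$ to $y_i+(t+t')y_i^p+t't^py_i^{p^2}$. Since $\tau+1=\lambda+w^p$ and $\tau^p=w^p\lambda^p$, we get
$$P(\tau)P(1)=P(\lambda)P(w^p).\tag{5}$$
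The maps $P(\tau)\beta P(1)$, $\beta P(\lambda)P(w^p)$ and $P(\lambda)\beta P(w^p)$ are graded derivations along the ring map (5). They all kill $y_i$. They send $x_i$ to $y_i+\tau y_i^p$, to $y_i$ and to $y_i+\lambda y_i^p$, respectively. Hence
$$P(\tau)\beta P(1)=(1-w)\,\beta P(\lambda)P(w^p)+w\,P(\lambda)\beta P(w^p).\tag{6}$$
In (5) and (6), take the terms whose exponents of $P$ add up to $a+b$. Extract the coefficient of $\tau^a$ as the residue at $w=0$ against
$$\tau^{-a-1}\,d\tau=\tau^{-a-1}(1-w)^{p-2}\,dw.$$
In (5), the coefficient of $P^{a+b-j}P^j$ is then that of $w^{a-pj}$ in $(1-w)^{(p-1)(b-j)-1}$. In (6), the extra factors $1-w$ and $w$ give the two stated sums. ∎

## 6 Related and future work

The closest earlier work is [LW]. The idea of obtaining Steenrod operations from a product indexed by an unordered type is due, in HoTT, to that paper and to [B]. Theorem 3 replaces the analysis of unordered joins, and does so for all finite types at once. We rely on [LW] for the basic properties of the squares.

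We make no claim of novelty for the low-degree computations in Lemma 7; compare [LM] and [K]. Finiteness statements like that in Corollary 9 also belong to the work of Barton and Campion on the Serre finiteness theorem, discussed in [LM, §7]. The usual proof of Theorem 14 combines the multiplicative Serre spectral sequence with the transgression theorems of Borel and Kudo. The dimension count in Section 5.2 avoids all three.

Two natural strengthenings are not proved here. First, Theorem 5 gives full symmetry in each arity, together with the Fubini and distributive laws, but it does not give higher coherences between instances of these laws. So we do not claim an $E_\infty$-structure, and we do not know how to state one in Book HoTT. Second, we have not computed the integral cohomology of $K(A,n)$, which would require an analysis of the higher Bocksteins of $p$-th powers.
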